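\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}\def\NN{\mathbb N}\def\QQ{\mathbb Q}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\PP{\mathbb P}\def\DD{\mathbb D}
\def\fm{\mathfrak m}\def\fp{\mathfrak p}
\def\bz{\mathbf 0}\def\ba{\mathbf a}\def\bw{\mathbf w}\def\by{\mathbf y}
\def\cO{\mathcal O}\def\cI{\mathcal I}\def\cH{\mathcal H}
\def\Ext{\operatorname{Ext}}\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}\def\Spec{\operatorname{Spec}}
\def\chara{\operatorname{char}}
\def\<{\langle}\def\>{\rangle}

\title{A double Ext formula for the Lyubeznik numbers of graded rings}
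\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shibata and Yanagawa proved that the Lyubeznik numbers of the face ring $S/I$ of a simplicial poset are the dimensions of $[\Ext^*_S(\Ext^*_S(S/I,\omega),\omega)]_\bz$. We extend this formula to all positively graded algebras over $\CC$, replacing the inner Ext by a step of the Hodge filtration on local cohomology, and we find the optimal step. For a large class, which contains all positive affine semigroup rings, it is enough to replace $I$ by an explicit power. In general the numbers given by the powers are unbounded. We also determine the Du Bois rings for which the original formula holds, and we extend the topological invariance theorem in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}
Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field, $\ZZ^r$-graded by $\deg x_a=\bw_a$. We assume that the grading is {\it positive}, that is, some linear form is positive on all the $\bw_a$. Let $\fm$ be the graded maximal ideal, $\omega:=S(-\sum_a\bw_a)$ the canonical module, $I$ a proper graded ideal, and $A:=S/I$. For $0\le i\le j$, we compare the {\it Lyubeznik number} (\cite{L})
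$$\lambda_{i,j}(A):=\dim_K\Ext^i_S(K,H^{n-j}_I(S))$$
with the number
$$e_{i,j}(A):=\dim_K[\Ext_S^{n-i}(\Ext_S^{n-j}(A,\omega),\omega)]_\bz,$$
whose definition involves only finitely generated modules.

The {\it double Ext formula}
\begin{equation}\label{formula}
\lambda_{i,j}(A)=e_{i,j}(A)
\end{equation}
was found by Yanagawa \cite{Y01} for Stanley--Reisner rings. \`Alvarez Montaner and Yanagawa \cite{AY} deduced that the Lyubeznik numbers of these rings are topological invariants of the simplicial complex. Recently, Shibata and Yanagawa \cite[Theorems~6.8 and 7.3]{SY} proved both statements for the face ring $A_P$ of a simplicial poset $P$. In positive characteristic, and for the standard grading, $\lambda_{i,j}(A)\le e_{i,j}(A)$ by Zhang \cite{Z}, and \eqref{formula} holds for $F$-pure rings by De Stefani, Grifo and N\'u\~nez-Betancourt \cite{DGN}. In characteristic zero, however, \eqref{formula} fails even for a normal affine semigroup ring (Example~\ref{segre}). The purpose of this paper is to find the form of \eqref{formula} which is valid for every $A$.

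Let $K=\CC$. Saito's theory gives $H^q_I(\omega)$ a canonical exhaustive filtration $F_0\subset F_1\subset\cdots$ by finitely generated graded submodules, the {\it Hodge filtration}. If $A$ is Du Bois, then $F_0H^q_I(\omega)\cong\Ext^q_S(A,\omega)$ (see Musta\c{t}\u{a} and Popa \cite{MP}). The vector space
$$L_{i,j}:=[H^i_\fm(H^{n-j}_I(\omega))]_\bz$$
has dimension $\lambda_{i,j}(A)$. It carries a mixed Hodge structure, whose Hodge numbers are the Hodge--Lyubeznik numbers of Garc\'ia L\'opez and Sabbah \cite{GS}. Set
$$\kappa(i,j):=\begin{cases} j-i & (\text{if $i\ge2$}),\\ \max\{j-i-1,0\} & (\text{if $i\le 1$}).\end{cases}$$

\medskip
\noindent{\bf Theorem~\ref{main}}
{\it Let $K=\CC$. For every $A$ and every $k\ge\kappa(i,j)$, we have
$$\lambda_{i,j}(A)=\dim_\CC[\Ext_S^{n-i}(F_kH_I^{n-j}(\omega),\omega)]_\bz.$$
For arbitrary $k$, the right side is $\dim F_kL_{i,j}$. Whenever $\kappa(i,j)>0$, this bound on $k$ cannot be lowered.}
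\medskip

It follows that a Du Bois ring satisfies \eqref{formula} if and only if $L_{i,j}$ is pure of weight zero (Corollary~\ref{DuBois}).

One would like to keep an Ext module in the inner position. We say that $A$ is {\it of semigroup type} if it is reduced and there is a degree-preserving finite homomorphism $K[Q]\to A$, where $Q\subset\ZZ^r$ is a positive affine semigroup whose cone $\RR_{\ge0}Q$ contains all the $\bw_a$. (The last requirement is automatic if $I$ contains no variable.) Examples are the rings $A_P$, with $Q=\NN^r$, and all positive affine semigroup rings, normal or not. These rings belong to the larger class of {\it facewise regular} rings of Definition~\ref{facewise}.

\medskip
\noindent{\bf Theorem~\ref{powers}}
{\it Let $\chara(K)=0$. Assume that $A$ is facewise regular, or that the singular locus of $A$ has dimension at most one. Then $e_{i,j}(S/I^t)$ is a non-decreasing function of $t\ge1$, and
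$$\lambda_{i,j}(A)=\dim_K[\Ext_S^{n-i}(\Ext_S^{n-j}(S/I^t,\omega),\omega)]_\bz\qquad\text{for all $t>\kappa(i,j)$}.$$
The bound on $t$ is optimal.}
\medskip

For the cone over a smooth projective variety, the equality for $t\gg0$ is a form of the stabilization of the cohomology of thickenings (see \cite{BBLSZ}). Some hypothesis is necessary. In Example~\ref{counter}, the ring $A$ is reduced and Cohen--Macaulay, its singular locus has dimension two, and $e_{2,3}(S/I^t)$ tends to infinity.

A ring of semigroup type determines a regular cell complex $X$, which for $A_P$ is the cell complex of $P$. Let $\widehat X$ be the open cone over $X$, and $\cH_j$ the $j$-th local homology sheaf of $\widehat X$ with coefficients in $K$. The next result contains the two theorems of \cite{SY} quoted above, and its proof does not use them.

\medskip
\noindent{\bf Theorem~\ref{topological}}
{\it Let $K$ be algebraically closed and $A$ of semigroup type. Then
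$$\dim_K H^i_c(\widehat X,\cH_j)=e_{i,j}(A)\le\lambda_{i,j}(A).$$
Equality holds if $\chara(K)>0$, or if all cells of $X$ are simplices.}
\medskip

Two results of Chen, Dirks and Olano are essential for us. Theorem~\ref{main} is deduced from their theorem on Koszul complexes of $V$-filtrations \cite{CDO1}, which extends \cite{CD,CDS}. Theorem~\ref{powers} starts from their discovery \cite{CDO2} that the Hodge filtration factors through the Ext modules of the powers of $I$. Our task there is to show that the cokernels of these factorizations have no local cohomology in degree $\bz$.

\section{Preliminaries}
For a finitely generated graded $S$-module $N$, set $D_jN:=\Ext^{n-j}_S(N,\omega)$. By graded local duality, this is the graded $K$-dual $H^j_\fm(N)^\vee$. Hence
\begin{equation}\label{duality}
\dim_K[D_iN]_\bz=\dim_K[H^i_\fm(N)]_\bz,\qquad e_{i,j}(A)=\dim_K[H^i_\fm(D_jA)]_\bz.
\end{equation}
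The module $H^i_\fm(H^{n-j}_I(\omega))$ is injective, and its socle has dimension $\lambda_{i,j}(A)$ (\cite{HS,L}). Neither $\lambda_{i,j}$ nor $e_{i,j}$ changes under extension of $K$.

Until the end of \S\ref{sec powers}, we take $K=\CC$ unless otherwise stated. Set $Y:=\Spec S$. A {\it Hodge module} means an algebraic mixed Hodge module, on $Y$ if no other space is named. We use right $\mathcal D$-modules, and identify quasi-coherent sheaves on $Y$ with $S$-modules. We regard $\omega$ as the Hodge module $\QQ^H_Y[n](n)$. It is pure of weight $-n$, with $F_{-1}\omega=0$ and $F_0\omega=\omega$. We need the following standard facts (see \cite{Sa1,Sa2,MP}).

\begin{itemize}
\item[(H1)] $F_k$ is an exact functor from Hodge modules to finitely generated $S$-modules. For $g\in S$, localization $M\mapsto M_g$ is an exact functor on Hodge modules, and $F_{-1}(\omega_g)=0$.
\item[(H2)] Let $J=(g_1,\ldots,g_s)$, and let $\iota:V(J)\to Y$ be the inclusion. The \v{C}ech complex
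$$\check C(g_1,\ldots,g_s;M)=\Bigl[M\to\bigoplus_a M_{g_a}\to\cdots\to M_{g_1\cdots g_s}\Bigr]$$
represents $\iota_*\iota^!M$. In the derived category of Hodge modules, it is isomorphic to a bounded complex whose terms are supported on $V(J)$. If $M$ has weights $\ge w$, then $H^q_J(M)$ has weights $\ge w+q$.
\item[(H3)] If $M$ is supported on $V(J)$, then $J\cdot F_kM\subset F_{k-1}M$ (\cite[Lemme~3.2.6]{Sa1}).
\item[(H4)] Away from the singular locus of $S/J$, the natural map $\Ext^q_S(S/J^{k+1},\omega)\to H^q_J(\omega)$ is injective with image $F_kH^q_J(\omega)$, for all $q$ and all $k\ge0$.
\item[(H5)] A Hodge module $M$ supported at the origin corresponds to a mixed Hodge structure on its socle $L$. We have $M=L\otimes_\CC\CC[\partial_1,\ldots,\partial_n]$ and $F_kL=L\cap F_kM$. In terms of the Hodge numbers, $\dim F_kL=\sum_{a\le k}\sum_b h^{-a,-b}(L)$.
\end{itemize}

By a {\it graded} Hodge module, we mean one of the form $H^q_J(\omega)_g$ with $J$ graded and $g$ homogeneous. This includes $\omega_g$. Its Hodge filtration is stable under the torus $(\CC^*)^r$, and so consists of graded submodules. For a linear form $\ell:\ZZ^r\to\ZZ$, a homogeneous element $m$ of such a module satisfies
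\begin{equation}\label{euler}
m\cdot\sum_a\ell(\bw_a)x_a\partial_a=-\ell(\deg m)\,m.
\end{equation}
Indeed, this holds in $\omega_g$, and it passes to graded subquotients and localizations (cf.\ \cite{MZ}). In particular it holds in $H^i_\fm(H^{n-j}_I(\omega))$, so the socle of this module lies in degree $\bz$. By (H5), the socle is exactly $L_{i,j}$.

Now assume that $\ell(\bw_a)\ge0$ for all $a$. Let $\by$ be the list of the variables $x_a$ with $\ell(\bw_a)>0$, and set $\fp:=(\by)$. For a graded module or complex $N$, write $N_{\ell=c}:=\bigoplus_{\ell(\ba)=c}N_\ba$. Let $\operatorname{Kos}(\by;M)$ be the graded Koszul complex which computes $\Ext^*_S(S/\fp,M)$. We filter it by the subcomplexes $\operatorname{Kos}(\by;F_kM)$.

\begin{thm}[{\cite[Theorem~A]{CDO1}}]\label{CDO}
For a graded Hodge module $M$, the complex $\operatorname{Kos}(\by;M)_{\ell=c}$ is filtered acyclic if $c>0$, and strictly filtered if $c=0$.
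\end{thm}

The theorem in \cite{CDO1} concerns any Hodge module, and uses the graded pieces of its $V$-filtration along $\by$ with weights $\ell(\bw_a)$. In our case this $V$-filtration is $V^cM=\bigoplus_{c'\ge c}M_{\ell=c'}$. In fact, the latter filtration is good because $M$ has finitely many homogeneous generators as a $\mathcal D$-module, and the Euler operator has the required eigenvalues by \eqref{euler}.

\section{The Hodge filtration in degree zero}
We keep $\ell$, $\by$ and $\fp$ as above. Fix homogeneous generators of $I$, and let $C^\bullet$ be the \v{C}ech complex of $\omega$ with respect to them.

\begin{lem}\label{vanishing}
Let $M$ be a graded Hodge module on which some member of $\by$ acts bijectively. Then $H^q_\fp(F_kM)_{\ell=0}=0$ for all $q$ and $k$.
\end{lem}

\begin{proof}
The complex $\operatorname{Kos}(\by;M)$ is acyclic, and a strictly filtered acyclic complex is filtered acyclic. So Theorem~\ref{CDO} gives $\Ext^q_S(S/\fp,F_kM)_{\ell=c}=0$ for all $c\ge0$. The module $S/\fp^s$ has a finite filtration with quotients $(S/\fp)(-\ba)$, where $\ell(\ba)\ge0$. Hence $\Ext^q_S(S/\fp^s,F_kM)_{\ell=0}=0$. Now take the limit over $s$.
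\end{proof}

\begin{prop}\label{degree zero}
Let $M^\bullet$ be either a graded Hodge module or the complex $C^\bullet$. Then the natural map
$$H^q_\fp(F_kM^\bullet)_{\ell=0}\longrightarrow H^q_\fp(M^\bullet)_{\ell=0}$$
is injective, and its image is $[F_kH^q_\fp(M^\bullet)]_{\ell=0}$.
\end{prop}

\begin{proof}
Let $\check M^\bullet$ be the total complex of $\check C(\by;M^\bullet)$. The projection $\check M^\bullet\to M^\bullet$ is surjective, and the terms of its kernel are finite direct sums of modules as in Lemma~\ref{vanishing}. Hence
$$H^q_\fp(F_k\check M^\bullet)_{\ell=0}\cong H^q_\fp(F_kM^\bullet)_{\ell=0}.$$
By (H1) and (H2), $H^q(F_k\check M^\bullet)=F_kH^q_\fp(M^\bullet)$. These modules are $\fp$-torsion, so $H^q_\fp(F_k\check M^\bullet)=F_kH^q_\fp(M^\bullet)$. Both identifications commute with the natural maps to $H^q_\fp(\check M^\bullet)=H^q_\fp(M^\bullet)$.
\end{proof}

Take $\ell$ positive on all the $\bw_a$, so that $\fp=\fm$. The proposition then gives
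\begin{equation}\label{key}
[H^i_\fm(F_kH^{n-j}_I(\omega))]_\bz\stackrel{\sim}{\longrightarrow}F_kL_{i,j}\subset L_{i,j}\qquad(k\in\ZZ).
\end{equation}

\begin{lem}\label{weights}
If $h^{-a,-b}(L_{i,j})\ne0$, then $a,b\ge0$ and $a+b\le\kappa(i,j)$.
\end{lem}

\begin{proof}
Since $F_{-1}C^\bullet=0$, we have $F_{-1}L_{i,j}=0$ by \eqref{key}. Thus $a\ge0$, and $b\ge0$ by Hodge symmetry. By (H2), $H^{n-j}_I(\omega)$ has weights $\ge-j$, and $L_{i,j}$ has weights $\ge i-j$. Thus $a+b\le j-i$.

It remains to treat the case where $i\le1$ and $j>i$. Consider the spectral sequence of mixed Hodge structures
$$E_2^{i,n-j}=L_{i,j}\Longrightarrow [H^{n+i-j}_\fm(\omega)]_\bz.$$
No non-zero differential ends at $E_s^{i,n-j}$ for $s\ge2$, and $E_\infty^{i,n-j}=0$. Hence $L_{i,j}$ has a finite filtration whose quotients are subquotients of the $L_{i+s,j+s-1}$ with $s\ge2$. These have weights $\ge i-j+1$.
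\end{proof}

\begin{exmp}\label{cones}
Let $A$ be the homogeneous coordinate ring of a smooth connected projective variety $Z$ of dimension $d-1$, and let $2\le s\le d-1$. By \cite[Example~1 and Remark~2]{GS},
$$h^{-a,-b}(L_{0,s})=h^{-a,-b}(L_{d-s+1,d})=h^{a,b}(H^{s-1}(Z)_{\rm prim}).$$
If $Z$ is an abelian variety, this number is non-zero for $(a,b)=(s-1,0)$. Note that $\kappa(0,s)=\kappa(d-s+1,d)=s-1$.

Next, adjoin a variable $x$, and let $\pi:Y\times\mathbb A^1\to Y$ be the projection. The local cohomology modules for $A[x]$ are obtained from those for $A$ by the exact functor $\pi^![-1]$. Taking the $!$-restriction to the origin, we get $L_{1,s+1}(A[x])\cong L_{0,s}(A)$. Again $\kappa(1,s+1)=s-1$.

Thus, for each pair with $\kappa(i,j)>0$, there is a ring with $F_{\kappa(i,j)-1}L_{i,j}\ne L_{i,j}$ whose singular locus has dimension at most one.
\end{exmp}

\begin{thm}\label{main}
For every proper graded ideal $I$ and every $k$, we have
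$$\dim_\CC[\Ext_S^{n-i}(F_kH_I^{n-j}(\omega),\omega)]_\bz=\dim_\CC F_kL_{i,j}.$$
This number is $\lambda_{i,j}(A)$ if $k\ge\kappa(i,j)$. Whenever $\kappa(i,j)>0$, this bound on $k$ cannot be lowered.
\end{thm}

\begin{proof}
The equality follows from \eqref{duality} and \eqref{key}. By Lemma~\ref{weights}, $F_kL_{i,j}=L_{i,j}$ for $k\ge\kappa(i,j)$. Example~\ref{cones} gives the last assertion.
\end{proof}

\begin{cor}\label{DuBois}
If $A$ is Du Bois, then $e_{i,j}(A)=\dim F_0L_{i,j}\le\lambda_{i,j}(A)$. Equality holds if and only if $L_{i,j}$ is pure of weight zero. In particular, it holds if $i=j$ or $(i,j)=(0,1),(1,2)$.
\end{cor}

\begin{proof}
For a Du Bois ring, the natural map $\Ext^q_S(A,\omega)\to H^q_I(\omega)$ is injective with image $F_0H^q_I(\omega)$ (\cite[Theorems~A and C]{MP}; for the injectivity see also \cite{MSS}). So the first assertion is the case $k=0$ of Theorem~\ref{main}. We have $F_0L_{i,j}=L_{i,j}$ if and only if every Hodge type $(-a,-b)$ of $L_{i,j}$ has $a=0$. By Hodge symmetry and Lemma~\ref{weights}, this means that $L_{i,j}$ is pure of weight zero. The listed pairs are those with $\kappa(i,j)=0$.
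\end{proof}

\section{Powers of the defining ideal}\label{sec powers}
Fix $t\ge1$. Set $k:=t-1$ and $R^\bullet:=\RHom_S(S/I^t,\omega)$. Let $\beta:R^\bullet\to {\rm R}\Gamma_I(\omega)=C^\bullet$ be the natural morphism. On cohomology, the following factorization is due to \cite{CDO2}. We include a proof of the graded derived form that we need.

\begin{lem}[cf.\ \cite{CDO2}]\label{factor}
In the derived category of graded $S$-modules, there is a morphism $\rho:F_kC^\bullet\to R^\bullet$ such that $\beta\rho$ is the inclusion $F_kC^\bullet\to C^\bullet$.
\end{lem}

\begin{proof}
By (H2), $C^\bullet$ is isomorphic to a bounded complex $B^\bullet$ of Hodge modules supported on $V(I)$. Since $F_{-1}B^\bullet$ is acyclic, we have $F_kC^\bullet\cong F_kB^\bullet/F_{-1}B^\bullet$ in the derived category $D(S)$. By (H3), the right side is a complex of $S/I^t$-modules. By adjunction, the projection $F_kC^\bullet\to\omega$ therefore factors through $R^\bullet\to\omega$ in $D(S)$.

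As $F_kC^\bullet$ is a bounded complex of finitely generated graded modules, the module $\Hom_{D(S)}(F_kC^\bullet,R^\bullet)$ is graded. The degree $\bz$ component $\rho$ of a factorization is again a factorization. Finally, $F_kC^\bullet$ has $I$-torsion cohomology, so a morphism from it to ${\rm R}\Gamma_I(\omega)$ is determined by its composite with ${\rm R}\Gamma_I(\omega)\to\omega$. Hence $\beta\rho$ is the inclusion.
\end{proof}

Let $N^\bullet$ be the cone of $\rho$, and set $N_j:=H^{n-j}(N^\bullet)$. Since $\rho$ is injective on cohomology, we have exact sequences
$$0\longrightarrow F_kH^{n-j}_I(\omega)\longrightarrow D_j(S/I^t)\longrightarrow N_j\longrightarrow0.$$
By \eqref{key} and Lemma~\ref{factor}, the first map remains injective after applying $[H^i_\fm(-)]_\bz$, for every $i$. Hence
\begin{equation}\label{error}
e_{i,j}(S/I^t)=\dim F_{t-1}L_{i,j}+\dim[H^i_\fm(N_j)]_\bz.
\end{equation}
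We will control the last term by means of the faces of the grading.

Let $\Sigma\subset\RR^r$ be a pointed rational polyhedral cone containing all the $\bw_a$. For a face $\sigma$ of $\Sigma$, set $\fp_\sigma:=(x_a\mid\bw_a\notin\sigma)$. For $U\subset\{1,\ldots,n\}$, set $x_U:=\prod_{a\in U}x_a$, and let $\sigma(U)$ be the smallest face containing $\bw_a$ for all $a\in U$.

\begin{dfn}\label{facewise}
We say that $A$ is {\it facewise regular} if $\Sigma$ can be chosen so that the ring $(A/\fp_{\sigma(U)}A)_{x_U}$ is regular or zero for every $U$.
\end{dfn}

For $r=1$, this says that $A$ has at most an isolated singularity. For finer gradings, the singular locus can be large.

\begin{lem}\label{semigroup}
In characteristic zero, a ring of semigroup type is facewise regular.
\end{lem}

\begin{proof}
We may assume that $K$ is algebraically closed. Take $\Sigma=\RR_{\ge0}Q$ and $\sigma=\sigma(U)$. The ring $B:=A/\fp_\sigma A$ is isomorphic to the subring $\bigoplus_{\ba\in\sigma}A_\ba$ of $A$. So it is reduced, and it is finite over $K[Q\cap\sigma]$.

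Let $\tau$ be a proper face of $\sigma$. The quotient of $B$ by the monomials of $Q\cap\sigma$ outside $\tau$ is finite over $K[Q\cap\tau]$. Since $\deg x_U\notin\tau$, the element $x_U$ is nilpotent in this quotient. Hence $\Spec B_{x_U}$ maps to the open torus orbit of $\Spec K[Q\cap\sigma]$, equivariantly and with finite fibers. It therefore consists of finitely many orbits of the same dimension. These are closed in it, so the reduced scheme $\Spec B_{x_U}$ is smooth.
\end{proof}

\begin{lem}\label{face}
Let $\fp=\fp_{\sigma(U)}$, and assume that $(A/\fp A)_{x_U}$ is regular or zero. Then $[H^q_\fp(N^\bullet)_{x_U}]_\bz=0$ for all $q$. In particular, $[H^q_\fm(N^\bullet)]_\bz=0$ for every $A$.
\end{lem}

\begin{proof}
Choose an integral linear form $\ell$ which is non-negative on $\Sigma$ and cuts out the face $\sigma(U)$. Set $J:=I+\fp$, and consider
$$H^q_\fp(F_kC^\bullet)_{\ell=0}\stackrel{\rho}{\longrightarrow}H^q_\fp(R^\bullet)_{\ell=0}\stackrel{\beta}{\longrightarrow}H^q_J(\omega)_{\ell=0}.$$
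By Proposition~\ref{degree zero}, the composite is injective with image $[F_kH^q_J(\omega)]_{\ell=0}$.

The module $J^t/I^t$ lives in degrees on which $\ell>0$. So it has a finite resolution by direct sums of modules $S(-\ba)$ with $\ell(\ba)>0$. Since $H^*_\fp(\omega)$ lives in degrees on which $\ell\le0$, we get
$$H^*_\fp(\RHom_S(J^t/I^t,\omega))_{\ell=0}=0.$$
The complex $\RHom_S(S/J^t,\omega)$ has $\fp$-torsion cohomology. Hence the surjection $S/I^t\to S/J^t$ induces
$$\Ext^q_S(S/J^t,\omega)_{\ell=0}\stackrel{\sim}{\longrightarrow}H^q_\fp(R^\bullet)_{\ell=0},$$
and this identifies $\beta$ with the natural map.

Now invert $x_U$, noting that $\ell(\deg x_U)=0$. By (H4), $\beta$ becomes injective, with the same image as $\beta\rho$. So $\rho$ becomes bijective for all $q$, which proves the first assertion. For the second, take $U=\emptyset$. Then $\fp=\fm$ and $A/\fp A=\CC$.
\end{proof}

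\begin{thm}\label{powers}
Let $K$ be a field of characteristic zero. Assume that
\begin{itemize}
\item[(a)] $A$ is facewise regular, or
\item[(b)] the singular locus of $A$ has dimension at most one.
\end{itemize}
Then $e_{i,j}(S/I^t)$ is non-decreasing in $t\ge1$, and it equals $\lambda_{i,j}(A)$ for all $t>\kappa(i,j)$. This bound on $t$ is optimal. If $K=\CC$, then
\begin{equation}\label{exact}
e_{i,j}(S/I^t)=\dim F_{t-1}L_{i,j}\qquad\text{for all $t\ge1$}.
\end{equation}
\end{thm}

\begin{proof}
The ideal $I$ is defined over a subfield of $K$ which embeds in $\CC$, and the hypotheses are insensitive to field extensions. So we may assume that $K=\CC$. By Lemma~\ref{weights} and Example~\ref{cones}, it suffices to prove \eqref{exact}. By \eqref{error}, we have to show that $[H^i_\fm(N_j)]_\bz=0$ for all $i$ and $j$.

(a) We claim that
\begin{equation}\label{claim}
[(N_j)_{x_U}]_\bz=0\qquad\text{for all $j$ and all $U\subset\{1,\ldots,n\}$}.
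\end{equation}
We use descending induction on $U$. Set $\fp:=\fp_{\sigma(U)}$. No variable of $\fp$ has its index in $U$. So, in the \v{C}ech complex which computes $H^*_\fp(N_j)_{x_U}$, every term after the first is a sum of modules $(N_j)_{x_{U'}}$ with $U'\supsetneq U$. By the induction hypothesis,
$$[H^i_\fp(N_j)_{x_U}]_\bz=\begin{cases}[(N_j)_{x_U}]_\bz&(\text{if $i=0$}),\\0&(\text{if $i>0$}).\end{cases}$$
The spectral sequence $H^i_\fp(N_j)\Rightarrow H^{i+n-j}_\fp(N^\bullet)$ now gives
$$[(N_j)_{x_U}]_\bz\cong[H^{n-j}_\fp(N^\bullet)_{x_U}]_\bz.$$
This is zero by Lemma~\ref{face}, and \eqref{claim} follows. Thus the \v{C}ech complex which computes $H^*_\fm(N_j)$ vanishes in degree $\bz$.

(b) By (H4), each $N_j$ is supported on the singular locus of $A$. So $H^i_\fm(N_j)=0$ for $i\ge2$, and the spectral sequence $H^i_\fm(N_j)\Rightarrow H^{i+n-j}_\fm(N^\bullet)$ degenerates at $E_2$. Its abutment vanishes in degree $\bz$ by Lemma~\ref{face}.
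\end{proof}

In particular, the criterion of Corollary~\ref{DuBois} also holds for the rings in (a) and (b), which need not be Du Bois.

\begin{exmp}\label{segre}
Let $I$ be the ideal of $2$-minors of a generic $2\times3$ matrix. Then $A$ is a normal affine semigroup ring, the coordinate ring of $\PP^1\times\PP^2$. By Example~\ref{cones}, $L_{0,3}$ is one-dimensional of type $(-1,-1)$. Hence $e_{0,3}(A)=0$, while $e_{0,3}(S/I^t)=1=\lambda_{0,3}(A)$ for all $t\ge2$.
\end{exmp}

The next example shows that the dimension in (b) cannot be raised, and that no powers of $I$ can replace the Hodge filtration in Theorem~\ref{main} for all large $k$.

\begin{exmp}\label{counter}
Let $S=\CC[x_1,\ldots,x_6]$ be standard graded. Take two $3$-planes in $\PP^5$ which meet in a line $Z$. In each of them, take a smooth cubic surface containing $Z$. Call these surfaces $X_1$ and $X_2$, and let $I$ be the ideal of their union. We claim that
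$$\lambda_{2,3}(A)=0,\qquad\text{but}\qquad e_{2,3}(S/I^t)\ge2t-1\quad\text{for all $t\ge2$}.$$

The ideals of $X_1$ and $X_2$ add up to that of $Z$. By the Mayer--Vietoris sequence, $A$ is Cohen--Macaulay of dimension $3$. So $e_{2,3}(A)=0$, and $F_0L_{2,3}=0$ by \eqref{error}. Since $\kappa(2,3)=1$, Lemma~\ref{weights} and Hodge symmetry give $L_{2,3}=0$.

Let $\cI,\cI_1,\cI_2\subset\cO:=\cO_{\PP^5}$ be the ideal sheaves. At a point of $Z$, there are local parameters $z,u,v,w_1,w_2$ with $\cI_1=(u,w_1,w_2)$ and $\cI_2=(v,w_1,w_2)$. Then $\cI=(uv,w_1,w_2)$. Thus $\cI$ is locally a complete intersection, $\cO/\cI^t$ is Cohen--Macaulay, and $\cI^t=\cI_1^t\cap\cI_2^t$. The sheaf associated with $D_3(S/I^t)$ is the dualizing sheaf of $\cO/\cI^t$. By \eqref{duality} and Serre duality, $e_{2,3}(S/I^t)=h^1(\cO/\cI^t)$.

Set $\mathcal W:=\cO/(\cI_1^t+\cI_2^t)$. Since $X_1$ and $X_2$ are complete intersections, we have $h^0(\cO/\cI_1^t)=h^0(\cO/\cI_2^t)=1$. So the exact sequence
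$$0\longrightarrow\cO/\cI^t\longrightarrow\cO/\cI_1^t\oplus\cO/\cI_2^t\longrightarrow\mathcal W\longrightarrow0$$
gives $h^1(\cO/\cI^t)\ge h^0(\mathcal W)-1$. The image of $\cI_1^{t-1}\cI_2^{t-1}$ in $\mathcal W$ is a line bundle on $Z$ with local generator $u^{t-1}v^{t-1}$. Multiplication identifies it with
$$\bigl(\cO_{X_2}(-Z)|_Z\otimes\cO_{X_1}(-Z)|_Z\bigr)^{\otimes(t-1)}\cong\cO_{\PP^1}(2t-2),$$
because a line on a smooth cubic surface has self-intersection $-1$. For $t\ge2$ its sections are nilpotent. Together with the constants, they give $h^0(\mathcal W)\ge2t$.
\end{exmp}

\begin{rem}
We do not know whether, in characteristic zero, every $I$ admits some graded ideal $J$ with $\sqrt J=\sqrt I$ such that $S/J$ satisfies \eqref{formula} for all $i$ and $j$.
\end{rem}

\section{Positive characteristic}
In this section $K$ is perfect of characteristic $p>0$. For a power $q$ of $p$, let $\phi_q:S\to S$ be the $q$-th power map. If $N$ is graded, we grade $\phi_{q*}N$ by $\frac1q\ZZ^r$, so that the Frobenius map $A\to\phi_{q*}A$ preserves degrees. The next proposition adapts the arguments of \cite{HS,Z,DGN} to an arbitrary positive grading.

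\begin{prop}\label{char p}
We have $\lambda_{i,j}(A)\le e_{i,j}(A)$. Equality holds if the map
\begin{equation}\label{frobenius}
[D_iD_jA]_\bz\longrightarrow[D_iD_j(\phi_{q*}A)]_\bz
\end{equation}
is injective for all $q$. In particular, it holds if $A$ is $F$-pure.
\end{prop}

\begin{proof}
Set $E:=H^n_\fm(S)$, $M:=H^i_\fm(H^{n-j}_I(S))$ and $\lambda:=\lambda_{i,j}(A)$. Then $M\cong\bigoplus_{s=1}^\lambda E(\ba_s)$ for some $\ba_s\in\ZZ^r$. Since $\phi_q$ is flat, we have $\phi_q^*M\cong M$ and $\phi_q^*(E(\ba))\cong E(q\ba)$. Hence all the $\ba_s$ are zero, and $L_{i,j}$ is again the socle of $M\otimes_S\omega$.

The module $M$ is the increasing union of the images $M_q$ of the modules $H^i_\fm(\Ext^{n-j}_S(S/I^{[q]},S))$, and $M_q\cong\phi_q^*M_1$. If the socle of $M_1$ has dimension $\mu$, then $M_1$ embeds in $E^\mu$, and so does every $M_q$. Therefore $\mu=\lambda$. This shows that
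$$\alpha:[H^i_\fm(D_jA)]_\bz\longrightarrow L_{i,j}$$
is surjective, which gives the inequality.

The functor $\phi_{q*}$ commutes with local cohomology and graded duals, hence with $D_iD_j$. So the two sides of \eqref{frobenius} have the same dimension, and the map is bijective if it is injective. The Frobenius map factors as
$$A\longrightarrow\phi_{q*}(S/I^{[q]})\longrightarrow\phi_{q*}A.$$
Under our hypothesis, $[D_iD_j(S/I^{[q]})]_\bz\to[D_iD_jA]_\bz$ is therefore surjective for all $q$. Dualizing and taking the limit, we see that $\alpha$ is injective. Finally, if $A$ is $F$-pure, then $A\to\phi_{q*}A$ splits.
\end{proof}

\section{Topological invariance for rings of semigroup type}
Let $K$ be algebraically closed, and let $A$ be of semigroup type with cone $\Sigma=\RR_{\ge0}Q$. For a graded $K[Q]$-module $M$ and a face $\sigma$ of $\Sigma$, let $M_{(\sigma)}$ be the localization at the monomials of $Q\cap\sigma$, and set $M\<\sigma\>:=[M_{(\sigma)}]_\bz$. If $M$ is finitely generated, then $M\<\sigma\>$ is finite-dimensional. The local cohomology of $M$ at the graded maximal ideal is the cohomology of the complex
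$$\bigoplus_\sigma M_{(\sigma)}.$$
Here $M_{(\sigma)}$ is placed in degree $\dim\sigma$, and the differential consists of the localization maps multiplied by incidence numbers (\cite[Theorem~6.2.5]{BH}).

The next lemma is a version of the link between local duality and Poincar\'e--Verdier duality used in \cite{Y03,AY,SY}.

\begin{lem}\label{diagram}
Let $M$ be a finitely generated graded $A$-module. Then
$$(D_jM)\<\sigma\>\cong H_j\Bigl(\bigoplus_{\tau\supset\sigma}M\<\tau\>^*\Bigr),$$
and for $\sigma\subset\sigma'$ the localization map is induced by the projection. Moreover,
$$[H^i_\fm(D_jM)]_\bz\cong H^i\Bigl(\bigoplus_\sigma(D_jM)\<\sigma\>\Bigr).$$
These isomorphisms are natural in $M$.
\end{lem}

\begin{proof}
Local cohomology can be computed over $K[Q]$. So $D_jM$ is the $j$-th homology of $\bigoplus_\tau (M_{(\tau)})^\vee$. The monomials of $Q\cap\tau$ act bijectively on $(M_{(\tau)})^\vee$. The other monomials of $Q$ act locally nilpotently, since a non-negative linear form on $\Sigma$ which cuts out $\tau$ is bounded below on the degrees of $M_{(\tau)}$. Hence $(M_{(\tau)})^\vee\<\sigma\>$ is $M\<\tau\>^*$ if $\sigma\subset\tau$, and is zero otherwise. As the functor $(-)\<\sigma\>$ is exact, the first assertion follows. For the second, apply the above complex to $D_jM$.
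\end{proof}

The algebra $A\<\sigma\>$ is reduced and finite-dimensional. So it is the ring of functions on a finite set $P_\sigma$, and an inclusion $\sigma\subset\tau$ gives a map $P_\tau\to P_\sigma$. Take a copy of $\tau$ for each $x\in P_\tau$, and identify its face $\sigma$ with the copy of $\sigma$ indexed by the image of $x$. Call the resulting space $\widehat X$. Since $P_{\{\bz\}}$ is a single point, $\widehat X$ is the open cone over a finite regular cell complex $X$, whose cells are polytopes.

The face ring $A_P$ of a simplicial poset is reduced, and it is finite over the polynomial ring in the variables $t_1,\ldots,t_r$ of its vertices (\cite{St}). If a face $\sigma$ of $\RR_{\ge0}^r$ is viewed as a set of vertices, then the primitive idempotents of $A_P\<\sigma\>$ are the elements $t_x/\prod_{a\in\sigma}t_a$, where $x\in P$ has vertex set $\sigma$. So in this case $X$ is the cell complex of $P$.

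\begin{thm}\label{topological}
For $A$ of semigroup type, we have
$$\dim_KH^i_c(\widehat X,\cH_j)=e_{i,j}(A)\le\lambda_{i,j}(A).$$
Equality holds if $\chara(K)>0$, or if all cells of $X$ are simplices. In these cases, $\lambda_{i,j}(A)$ is determined by the topological space $X$ and $\chara(K)$.
\end{thm}

\begin{proof}
The complex $\bigoplus_{\tau\supset\sigma}A\<\tau\>^*$ is the direct sum, over $x\in P_\sigma$, of the cellular Borel--Moore chain complexes of the open stars of the $x$ in $\widehat X$. The $j$-th homology of the summand for $x$ is the stalk of $\cH_j$ along the open cell $x$, and the projections induce the generization maps. By Lemma~\ref{diagram}, $\bigoplus_\sigma(D_jA)\<\sigma\>$ is therefore the cellular complex which computes $H^*_c(\widehat X,\cH_j)$. This proves the first equality.

Assume that $\chara(K)>0$. The map $A\<\sigma\>\to(\phi_{q*}A)\<\sigma\>$ is the $q$-th power map of $K^{P_\sigma}$, so it is bijective. By Lemma~\ref{diagram}, the map \eqref{frobenius} is bijective, and Proposition~\ref{char p} applies.

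In characteristic zero, the inequality follows from Lemma~\ref{semigroup} and Theorem~\ref{powers}. Assume that all cells are simplices. We may take $K=\CC$. By \eqref{exact} and Lemma~\ref{weights}, it suffices to show that $L_{i,j}$ is pure of weight zero.

Let $o$ be the inclusion of the origin in $Y$. Consider the Hodge modules all of whose composition factors $M$ have $H^*(o^!M)$ pure of weight zero. They form a Serre subcategory, so the complexes with cohomology in it form a triangulated subcategory $\mathcal T$. It is enough to prove that $C^\bullet\in\mathcal T$. Write $\DD_Z$ for the dualizing complex of Hodge modules of a variety $Z$. Then $C^\bullet[n]$ is the direct image of $\DD_V$, where $V:=\Spec A$.

Let $Z$ be a normal simplicial affine toric variety, and $\nu:Z\to Y$ a finite morphism. Since $Z$ is a rational homology manifold, $\nu_*\DD_Z[-\dim Z]$ is a pure Hodge module, and so is semisimple. The complex $o^!\nu_*\DD_Z$ computes the homology of the finite set $\nu^{-1}(0)$, which has weight zero. The same then holds for each simple summand. Hence $\nu_*\DD_Z\in\mathcal T$. The orbit closures in $Z$ are again normal and simplicial. By induction on the dimension and the localization triangles, the direct image in $Y$ of $\DD_O$ belongs to $\mathcal T$ for each orbit $O\subset Z$.

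Since $V$ is finite over $\Spec K[Q]$, it has finitely many torus orbits. Each of them is the open orbit of the normalization of its closure. This normalization is an affine toric variety whose cone of weights is a face $\sigma$ with $P_\sigma\ne\emptyset$, so it is simplicial. As $\DD_V$ is an iterated extension of the direct images of the $\DD_O$ for the orbits $O\subset V$, we conclude that $C^\bullet\in\mathcal T$.
\end{proof}

\begin{cor}
Let $\chara(K)=0$, and let $A=S/I$ be of semigroup type with all cells of $X$ simplices. For example, $A$ may be the face ring of a simplicial poset. Then, for every $t\ge1$,
$$\lambda_{i,j}(A)=\dim_K[\Ext_S^{n-i}(\Ext_S^{n-j}(S/I^t,\omega),\omega)]_\bz=\dim_KH^i_c(\widehat X,\cH_j).$$
\end{cor}

\begin{proof}
By Theorem~\ref{powers}, $e_{i,j}(A)\le e_{i,j}(S/I^t)\le\lambda_{i,j}(A)$. Now apply Theorem~\ref{topological}.
\end{proof}

\end{document}
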